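\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sumr}{\sideset{}{^*}\sum_{r\,(q)}}

\begin{document}

\title{A short proof of positive density for integer Apollonian circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain and Fuchs proved that the curvatures in an integer Apollonian circle packing form a set of positive lower density. We give a short, self-contained proof. A second moment estimate bounds the density of the curvatures at one scale in terms of the sum of their reciprocals at a smaller scale, and this inequality improves itself when iterated. The proof needs no sieve, no spectral theory, and no asymptotic formula for the values of a quadratic form.
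\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Start with four mutually tangent circles, inscribe a circle in each gap between three of them, and repeat this indefinitely. The result is an Apollonian circle packing $P$. If the first four curvatures are integers then so are all the others, and $P$ is called an \emph{integer} packing. It is \emph{primitive} if its curvatures have no common factor. Let $\kappa(P,X)$ be the number of distinct positive integers up to $X$ which are curvatures in $P$.

Graham, Lagarias, Mallows, Wilks and Yan \cite{GLMWY} showed that $\kappa(P,X)\gg_P\sqrt X$ and conjectured that the true order is $X$. Sarnak \cite{Sar} observed that the circles tangent to a circle of curvature $a$ have curvatures $f_a(x,y)-a$, where $f_a$ is a binary quadratic form, and deduced that
\[
\kappa(P,X)\gg_P \frac{X}{\sqrt{\log X}}.
\]
Bourgain and Fuchs \cite{BF} proved the conjecture by letting $a$ vary and bounding the overlaps between the resulting sets of integers. Their argument draws on James's count of the integers represented by a binary form, the uniform estimates of Blomer and Granville \cite{BG}, a uniform version of the asymptotic formulas of Heath-Brown and Niedermowwe for quaternary forms, and a sieve bound for sums of two squares in progressions.

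Later proofs give stronger conclusions and use more machinery. Bourgain \cite{Bou} obtained a positive proportion of the primes, building his family of forms from the growth exponent $1.30\ldots$ of the packing, a sieve and a random selection. Bourgain and Kontorovich \cite{BK} added the spectral gap of the Apollonian group, and showed that almost every integer which passes the congruence conditions is a curvature. See \cite{FSZ} for other packings, and \cite{HKRS} for examples with infinitely many exceptions.

Our purpose is to give a simpler proof of the theorem of Bourgain and Fuchs, in the following form.

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that every primitive integer Apollonian packing $P$ satisfies $\kappa(P,X)\geq cX$ for $X\geq X_0(P)$. Consequently, for every integer Apollonian packing $P$ and all large $X$,
\[
\kappa(P,X)\gg_P X.
\]
\end{thm}

The second statement follows from the first by rescaling, so we assume from now on that $P$ is primitive. Let $\cA$ be the set of its positive curvatures, without multiplicity, and put
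\[
\cA_T=\cA\cap[1,T],\qquad L(T)=\sum_{a\in\cA_T}\frac1a .
\]

Each of the proofs above constructs a special family of curvatures $a$ and then shows that it is well distributed in residue classes. We use \emph{all} of $\cA_T$ and prove nothing about its distribution. By H\"older's inequality, this costs only the square root of its logarithmic density $\lambda=L(T)/\log T$. Roughly speaking, density $\lambda$ up to $T$ then forces density $\gg\sqrt\lambda$ up to a fixed power of $T$, so the density cannot stay small.

To our knowledge this iteration is new in the present problem. The other ideas are not. Varying Sarnak's form is the idea of \cite{BF}. Estimating the second moment by Poisson summation and Kloosterman's elementary bound \cite{Klo} follows \cite{Bou}, which is the closest earlier argument. That step is short here because we only want an upper bound for a positive quantity: we may ignore coprimality, use Gaussian weights, and let the arcs overlap. Apart from the facts recalled in Section~\ref{quadruples}, we use only textbook results, such as reduction of binary forms, Dirichlet's approximation theorem, Poisson summation, Gauss sums to a prime modulus and the divisor bound.

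Implied constants are absolute unless a subscript indicates otherwise. We write $e(x)=e^{2\pi ix}$, and a star on a sum restricts it to invertible residues.

\subsection{Descartes quadruples}\label{quadruples}
A \emph{quadruple of $P$} is the list of curvatures of four mutually tangent circles of $P$, where an enclosing circle has negative curvature. We recall the following facts (see \cite{GLMWY}). Every curvature occurs in a quadruple. Every quadruple $(a,b,c,d)$ satisfies Descartes' equation, which we write as
\begin{equation}\label{descartes}
(d-a-b-c)^2=4(ab+bc+ca).
\end{equation}
Permutations and the move
\begin{equation}\label{move}
(a,b,c,d)\longmapsto (a,b,c,\,2(a+b+c)-d)
\end{equation}
take quadruples of $P$ to quadruples of $P$, and they connect any two of them. Since $P$ is primitive, the entries of each quadruple therefore have greatest common divisor $1$.

\section{Preliminary bounds for a single form}\label{single}

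In this section we fix $a\in\cA$, construct the form $f_a$, and count its values and their repetitions. The first lemma is Sarnak's \cite{Sar}. We prove it by the parallelogram law, in the manner of Conway's topograph \cite{Con} (compare \cite{Sta}).

\begin{lemma}\label{forms}
There is a positive definite form $f_a(x,y)=Ax^2+2Bxy+Cy^2$, with $A,B,C\in\Z$, $\gcd(A,B,C)=1$ and $AC-B^2=a^2$, such that $f_a(v)-a$ is a curvature in $P$ for every primitive $v\in\Z^2$.
\end{lemma}

\begin{proof}
Take a quadruple $(a,b,c,d)$ of $P$ and define $f=f_a$ by
\[
A=a+b,\qquad C=a+c,\qquad 2B=d-a-b-c.
\]
By \eqref{descartes}, $B$ is an integer and $AC-B^2=a^2$. We have $A>0$, since an enclosing circle is larger than the circles inside it. A prime dividing $A,B,C$ would divide $a$, and then $b,c,d$, which is impossible.

Call a basis $(u,v)$ of $\Z^2$ good if $(a,\,f(u)-a,\,f(v)-a,\,f(u+v)-a)$ is a quadruple of $P$. The standard basis is good. If $(u,v)$ is good, then so are $(v,u)$ and $(u+v,-v)$, which only permute the entries. So is $(u,-v)$, because the identity $f(u-v)=2f(u)+2f(v)-f(u+v)$ turns this change into the move \eqref{move}. These three changes of basis generate $\mathrm{GL}_2(\Z)$. Hence every basis is good, and every primitive vector belongs to a basis.
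\end{proof}

We choose one such form for each $a\in\cA$ and denote its matrix by $M_a$. After a change of basis we may assume that $0\leq 2B\leq A\leq C$. Then
\begin{equation}\label{reduced}
a^2\leq AC\leq\tfrac43a^2,\qquad
\tfrac12(Ax^2+Cy^2)\leq f_a(x,y)\leq\tfrac32(Ax^2+Cy^2).
\end{equation}

\begin{lemma}\label{first}
Let $Y\geq4a^2$. There are $\ll Y/a$ vectors $v\in\Z^2$ with $f_a(v)\leq Y$, and $\gg Y/a$ of them satisfy $f_a(v)-a\in\cA$.
\end{lemma}

\begin{proof}
By \eqref{reduced} we have $Y\geq3C\geq 3A$, and the number of vectors is $\ll\sqrt{Y/A}\sqrt{Y/C}\leq Y/a$. Put $U=\lfloor\sqrt{Y/(3A)}\rfloor$ and $V=\lfloor\sqrt{Y/(3C)}\rfloor$, so that $UV\gg Y/a$. On the box $[1,U]\times[1,V]$ we have $2a\leq A+C\leq f_a\leq Y$. At most $UV\sum_pp^{-2}\leq\frac23UV$ of its integer points are imprimitive, and Lemma~\ref{forms} applies to the rest.
\end{proof}

The next lemma says that $f_a$ seldom repeats a value when $a$ is large. Much more precise results of this kind are in \cite{BG}, but a spacing argument gives what we need.

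\begin{lemma}\label{diagonal}
For $Y\geq4a^2$, the number $N_a(Y)$ of pairs $v,v'\in\Z^2$ with $f_a(v)=f_a(v')\leq Y$ satisfies
\[
N_a(Y)\ll\frac Ya\bigl(1+a^{-1/4}\log Y\bigr).
\]
\end{lemma}

\begin{proof}
Write $f=f_a$ and $M=M_a$, and measure angles with the inner product $\langle u,w\rangle=u^{\mathrm T}Mw$. For primitive $u$, let $g(u)$ be the greatest common divisor of the entries of $Mu$, and let $D(u)=f(u)/g(u)$, a positive integer. Multiplying $Mu$ by the adjugate of $M$ shows that $g(u)\mid a^2$. If $Mu=g(u)(x,y)$, the integer vectors orthogonal to $u$ are the multiples of $u^*=(-y,x)$. A direct computation gives $f(u^*)=a^2f(u)/g(u)^2$, that is,
\[
f(u)f(u^*)=a^2D(u)^2 .
\]

The pairs with $v'=\pm v$ contribute $O(Y/a)$ by Lemma~\ref{first}. For any other pair, $v+v'$ and $v-v'$ are nonzero orthogonal vectors at which $f\leq4Y$. They are thus $ku$ and $lu^*$ with $u$ primitive, $k\geq1$ and $l\neq0$. Given $u$, there are at most $8Y/\sqrt{f(u)f(u^*)}$ choices of $(k,l)$. Therefore
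\begin{equation}\label{sumD}
N_a(Y)\ll\frac Ya\Bigl(1+\sum_{u:\,D(u)\leq4Y}\frac1{D(u)}\Bigr).
\end{equation}

Let $u,u'$ be primitive vectors at angle $\phi$, with invariants $g,D$ and $g',D'$. Then
\[
\cos\phi=\frac{\langle u,u'\rangle}{\sqrt{gg'DD'}},\qquad
\sin\phi=\frac{a\det(u,u')}{\sqrt{gg'DD'}} .
\]
Both $g$ and $g'$ divide $\langle u,u'\rangle$. Also $\gcd(g,g')$ divides $\det(u,u')$. Indeed, the matrix $W$ with columns $u,u'$ satisfies $MW\equiv0$ modulo $\gcd(g,g')$, so $(\det W)M\equiv0$, and the entries of $M$ have no common factor. It follows that
\[
\sin\phi\cos\phi\in\frac a{DD'}\,\Z,\qquad\text{and}\qquad
\sin\phi\in\frac a{\sqrt{DD'}}\,\Z\quad\text{if } g=g'.
\]
By the first relation, any two vectors with $D\leq\sqrt a$ are parallel or orthogonal, so there are at most four such vectors. By the second, nonparallel vectors with the same $g$ and with $D\leq Z$ make an angle of at least $a/Z$, so there are $O(1+Z/a)$ such vectors for each $g$. Now $g$ divides $a^2$, which has $O(a^{1/4})$ divisors. For $Z\geq\sqrt a$, the number of $u$ with $D(u)\leq Z$ is therefore $O(a^{-1/4}Z)$. Summing over dyadic ranges of $D$ in \eqref{sumD} proves the lemma.
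\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We now use all the forms $f_a$ with $a\in\cA_T$ together. We prove the following inequality in Sections~\ref{two} and~\ref{union}, and iterate it in Section~\ref{iteration}.

\begin{prop}\label{scales}
If $T\geq2$ and $X\geq T^{800}$, then
\[
\frac{\kappa(P,X)}X\gg\min\left\{\frac{L(T)^2}{\log X},\ \Bigl(\frac{L(T)}{\log X}\Bigr)^{1/2}\right\}.
\]
\end{prop}

Fix such $T$ and $X$. Put $Q=\sqrt X$ and $\eta=1/100$, so that $T^4\leq Q^\eta$. For $a\in\cA_T$ let
\[
\Theta_a(\theta)=\sum_{v\in\Z^2}e^{-\pi f_a(v)/X}\,e\bigl(\theta(f_a(v)-a)\bigr).
\]

\subsection{Integers represented by two different forms}\label{two}
For distinct $a,b\in\cA_T$, the common values of $f_a-a$ and $f_b-b$ will enter through
\[
I(a,b)=\sum_{q\leq Q}\int_{|\beta|\leq1/(qQ)}\ \sumr
\Theta_a\Bigl(\frac rq+\beta\Bigr)\overline{\Theta_b\Bigl(\frac rq+\beta\Bigr)}\,d\beta .
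\]
To bound this we introduce the Gauss sums
\[
G_a(r,m;q)=\frac1{q^2}\sum_{v\in(\Z/q\Z)^2}e\Bigl(\frac{r(f_a(v)-a)+m\cdot v}q\Bigr)\qquad(m\in\Z^2)
\]
and a majorant $\fS$ for the singular series:
\[
K(q)=\max_{m,m'}\Bigl|\sumr G_a(r,m;q)\overline{G_b(r,m';q)}\Bigr|,\qquad
\fS(a,b)=\sum_{q\geq1}q^\eta K(q).
\]
The extra factor $q^\eta$ allows us to treat the main term and the error terms together.

\begin{lemma}\label{arcs}
For distinct $a,b\in\cA_T$ we have $|I(a,b)|\ll X\,\fS(a,b)/(ab)$.
\end{lemma}

\begin{proof}
Put $z=1/X-2i\beta$. Splitting $v$ into classes modulo $q$ and applying Poisson summation to $e^{-\pi zf_a(v)}$, we get
\begin{equation}\label{poisson}
\Theta_a\Bigl(\frac rq+\beta\Bigr)=\frac{e(-a\beta)}{az}\sum_{m\in\Z^2}G_a(r,m;q)
\exp\Bigl(-\frac{\pi\, m^{\mathrm T}M_a^{-1}m}{q^2z}\Bigr).
\end{equation}
The real part of $1/(q^2z)$ is $1/s$, where
\[
s=Xq^2|z|^2=q^2/X+4Xq^2\beta^2\leq5
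\]
in our range of $q$ and $\beta$. By \eqref{reduced}, $m^{\mathrm T}M_a^{-1}m=f_a(m_2,-m_1)/a^2\geq|m|^2/(2T^2)$. The absolute values of the exponentials in \eqref{poisson} thus have sum at most
\[
\Bigl(\sum_{j\in\Z}e^{-\pi j^2/(2T^2s)}\Bigr)^2\leq\bigl(1+T\sqrt{2s}\bigr)^2\ll1+T^2s .
\]
Only the Gauss sums in \eqref{poisson} depend on $r$. We multiply the expansions of $\Theta_a$ and $\overline{\Theta_b}$ and sum over $r$ first. Since $s\leq5$, the integrand in $I(a,b)$ is
\[
\ll\frac{K(q)}{ab}\cdot\frac{(1+T^2s)^2}{|z|^2}
\ll\frac{K(q)}{ab}\cdot\frac{1+T^4s}{|z|^2}
=\frac{K(q)}{ab}\Bigl(\frac1{|z|^2}+T^4Xq^2\Bigr).
\]
As $\int_{\mathbb R}|z|^{-2}d\beta=\pi X/2$, we obtain
\[
|I(a,b)|\ll\frac X{ab}\sum_{q\leq Q}K(q)\Bigl(1+\frac{T^4q}Q\Bigr).
\]
Finally, $T^4q/Q\leq T^4(q/Q)^\eta\leq q^\eta$.
\end{proof}

We next bound $\fS(a,b)$ by a function of the integers $a$ and $b$ alone, which we can average over all pairs of integers.

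\begin{lemma}\label{series}
We have
\[
\sum_{a\neq b\in\cA_T}\frac{\fS(a,b)^4}{ab}\ll(\log T)^2 .
\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $K(q_1q_2)\leq K(q_1)K(q_2)$ for coprime $q_1,q_2$. Hence
\[
\fS(a,b)\leq\prod_p\sigma_p,\qquad\text{where }\ \sigma_p=1+\sum_{k\geq1}p^{k\eta}K(p^k).
\]
For $r$ prime to $q$, squaring and differencing gives
\[
|G_a(r,m;q)|^2\leq q^{-2}\,\#\{u\in(\Z/q\Z)^2:2M_au\equiv0\}\leq4q^{-2}\gcd(q,a^2),
\]
because $M_a$ has elementary divisors $1$ and $a^2$. Summing trivially over $r$, we find that
\begin{equation}\label{trivial}
K(q)\leq\frac4q\sqrt{\gcd(q,a^2)\gcd(q,b^2)} .
\end{equation}

\smallskip
\noindent\emph{Case 1: $p\nmid2ab(a-b)$.} Completing the square, with inverses taken modulo $p$, gives
\[
G_a(r,m;p)=\gamma_a\,e\Bigl(\frac{-ra-(4r)^{-1}m^{\mathrm T}M_a^{-1}m}p\Bigr),\qquad
\gamma_a=\frac1{p^2}\sum_ve\Bigl(\frac{rf_a(v)}p\Bigr).
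\]
After diagonalizing $f_a$, the last sum is a product of two quadratic Gauss sums, whose two factors $(\frac rp)$ cancel. So $\gamma_a$ is independent of $r$, and $|\gamma_a|=1/p$. Thus $K(p)\leq p^{-2}\max_y|S(b-a,y)|$, where
\[
S(x,y)=\sum_{r=1}^{p-1}e\Bigl(\frac{xr+yr^{-1}}p\Bigr).
\]
We recall Kloosterman's argument \cite{Klo}. The sum of $|S(x,y)|^4$ over all $x,y$ modulo $p$ is $p^2$ times the number of solutions of
\[
r_1+r_2\equiv r_3+r_4,\qquad r_1^{-1}+r_2^{-1}\equiv r_3^{-1}+r_4^{-1}.
\]
A solution has either $r_1+r_2\equiv0$ or $\{r_1,r_2\}=\{r_3,r_4\}$, so there are at most $3(p-1)^2$ solutions. If $p\nmid x$, the $p-1$ distinct pairs $(xt,yt^{-1})$ give the same value of $S$, and hence $|S(x,y)|^4\leq3p^3$. We conclude that $K(p)\leq2p^{-5/4}$. Using \eqref{trivial} for $k\geq2$, we get $\sigma_p=1+O(p^{\eta-5/4})$. The product over these primes is therefore $O(1)$.

\smallskip
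\noindent\emph{Case 2: $p\mid2ab(a-b)$.} Let $d=\gcd(a,b)$, and let $d_p$ be the largest power of $p$ dividing $d$. For $q=p^k$, the smaller of the two greatest common divisors in \eqref{trivial} is $\gcd(q,d^2)$, and the larger is at most $q$. So
\[
K(q)\leq4\Bigl(\frac{\gcd(q,d^2)}q\Bigr)^{1/2}\leq4\Bigl(\frac{\gcd(q,d^2)}q\Bigr)^{2\eta}\leq4d_p^{4\eta}q^{-2\eta},
\]
and $\sigma_p\leq d_p^{4\eta}(1+c_0p^{-\eta})$ with an absolute constant $c_0$.

\smallskip
Together the two cases give
\[
\fS(a,b)\ll d^{4\eta}\psi(a)\psi(b)\psi(|a-b|),\qquad\text{where }\ \psi(n)=\prod_{p\mid n}(1+c_0p^{-\eta}).
\]
For all large $p$ we have $(1+c_0p^{-\eta})^{16}\leq1+p^{-\eta/2}$, so $\psi(n)^{16}\ll\sum_{k\mid n}k^{-\eta/2}$. Bounding each of the four factors by the largest of them, we obtain
\begin{equation}\label{pointwise}
\fS(a,b)^4\ll\sum_{k\mid d}k^{64\eta}+\sum_{k\mid a}k^{-\eta/2}+\sum_{k\mid b}k^{-\eta/2}+\sum_{k\mid a-b}k^{-\eta/2}.
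\end{equation}
The right side is symmetric in $a$ and $b$. We sum it with weight $1/(ab)$ over \emph{all} integers $1\leq b<a\leq T$. Let $H=\sum_{n\leq T}1/n$. The pairs with $k\mid d$ have total weight at most $H^2/k^2$. Each of the conditions $k\mid a$, $k\mid b$ and $k\mid a-b$ has weight at most $H^2/k$, the last because $1/a<1/(a-b)$. The sum is thus
\[
\ll H^2\sum_{k\geq1}\bigl(k^{64\eta-2}+k^{-1-\eta/2}\bigr)\ll(\log T)^2 .\qedhere
\]
\end{proof}

\subsection{Integers in the union}\label{union}

\begin{proof}[Proof of Proposition~\ref{scales}]
Write $L=L(T)$, and define $R(n)\geq0$ by
\[
F(\theta)=\sum_{a\in\cA_T}\Theta_a(\theta)=\sum_{n\in\Z}R(n)e(n\theta).
\]
Lemma~\ref{first} with $Y=X$ shows that $\sum_{n\in\cA_X}R(n)\gg XL$. By Cauchy--Schwarz and Parseval,
\begin{equation}\label{cs}
X^2L^2\ll\kappa(P,X)\sum_{n\in\Z}R(n)^2=\kappa(P,X)\int_0^1|F(\theta)|^2d\theta .
\end{equation}

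By Dirichlet's theorem, the arcs $|\theta-r/q|\leq1/(qQ)$ with $q\leq Q$ and $\gcd(r,q)=1$ cover $\mathbb R/\Z$. They cover each point $\theta$ at most six times. Indeed, if two arcs contain $\theta$, then $1\leq|rq'-r'q|\leq(q+q')/Q$, so at most one arc through $\theta$ has $q<Q/2$. The centres of the others are $Q^{-2}$-separated and lie within $2Q^{-2}$ of $\theta$. Integrating $|F|^2$ over every arc and then expanding the square, we get
\begin{equation}\label{expand}
\int_0^1|F|^2\leq6\sum_{a\in\cA_T}\int_0^1|\Theta_a|^2+\sum_{a\neq b\in\cA_T}|I(a,b)| .
\end{equation}
By Parseval and Lemma~\ref{diagonal}, the first sum is at most
\[
\sum_{a\in\cA_T}\sum_{j\geq1}e^{-2\pi(j-1)}N_a(jX)\ll X\sum_{a\leq T}\Bigl(\frac1a+\frac{\log X}{a^{5/4}}\Bigr)\ll X\log X .
\]
By Lemma~\ref{arcs}, H\"older's inequality and Lemma~\ref{series}, the second sum is
\[
\ll X\Bigl(\sum_{a,b\in\cA_T}\frac1{ab}\Bigr)^{3/4}\Bigl(\sum_{a\neq b\in\cA_T}\frac{\fS(a,b)^4}{ab}\Bigr)^{1/4}\ll XL^{3/2}(\log X)^{1/2}.
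\]
Inserting these bounds in \eqref{expand} and \eqref{cs} gives
\[
\frac{\kappa(P,X)}X\gg\frac{L^2}{\log X+L^{3/2}(\log X)^{1/2}},
\]
which proves the proposition.
\end{proof}

\subsection{Iterating the lower bound}\label{iteration}

\begin{proof}[Proof of Theorem~\ref{main}]
We return from $\kappa$ to $L$ by means of
\begin{equation}\label{partial}
L(Y)\geq\sum_{a\in\cA_Y}\Bigl(\frac1a-\frac1Y\Bigr)=\int_1^Y\frac{\kappa(P,X)}{X^2}\,dX .
\end{equation}
First fix any $T\geq2$ with $L(T)>0$. Proposition~\ref{scales} gives $\kappa(P,X)\gg_PX/\log X$ for large $X$, so $L(Y)\to\infty$ by \eqref{partial}.

Now let $T$ vary, and put $\lambda(T)=L(T)/\log T$. We apply \eqref{partial} with $Y=T^{1600}$, using Proposition~\ref{scales} in the range $T^{800}\leq X\leq T^{1600}$. This gives
\[
\lambda(T^{1600})\geq c_1\min\bigl\{L(T)\lambda(T),\ \lambda(T)^{1/2}\bigr\}
\]
with an absolute constant $c_1>0$. Choose $T_0\geq2$ with $c_1L(T_0)\geq2$. Since $c_1\lambda^{1/2}$ is the geometric mean of $2\lambda$ and $c_1^2/2$, we have
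\begin{equation}\label{double}
\lambda(T^{1600})\geq\min\{2\lambda(T),\ c_1^2/2\}\qquad(T\geq T_0).
\end{equation}
The function $\lambda$ has a positive lower bound on $[T_0,T_0^{1600}]$, so iterating \eqref{double} shows that $\lambda(T)\geq c_1^2/2$ for all sufficiently large $T$. Proposition~\ref{scales} with $T=X^{1/800}$ now gives $\kappa(P,X)\gg X$ for all $X\geq X_0(P)$, with an absolute implied constant.
\end{proof}

The packing entered the proof only through Lemma~\ref{forms}. The same lower bound therefore holds for any nonempty set $\cA$ of positive integers with the following property: for each $a\in\cA$ there is a positive definite form $f_a$, whose matrix has coprime integer entries and determinant $a^2$, such that $\cA$ contains every positive value of $f_a-a$ at a primitive vector.

\end{document}
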